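\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{argmin}

\title{Stochastic Optimization with Exponentially Many\\ Compositional Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convex stochastic programs with compositional constraints can be solved at the rate $N^{-1/2}$, but the known constants grow polynomially with the number of constraints. We show that the true dependence is logarithmic. We let the objective and the constraints be computed by an arbitrary acyclic graph of $m$ convex expected-value maps. Every map may be nonsmooth, and its noise need only have finite variance. From $N$ samples, a primal-dual method with closed-form updates meets each constraint up to $\cO(\kappa\sqrt{\log(m/\delta)/N})$ with probability $1-\delta$, where $\kappa$ involves only the maps that feed that constraint. A lower bound matches this rate up to a universal constant. An objective is handled by a level search that needs no Slater condition. These results follow from a general union bound for stochastic convex optimization: if each of $m$ constraints can be learned online in $n$ rounds, each in a geometry of its own, then $\cO(n\log(m/\delta))$ samples suffice to satisfy all of them at once.
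\end{abstract}

\section{Introduction}\label{sec:intro}

Stochastic compositional optimization (SCO) concerns functions in which one expectation is nested inside another. Risk limits have this form, which led \citet{yang2022} to study
\begin{equation}\label{eq:two}
\min_{x\in X}\ \EE\big[f_1(\EE[f_2(x,\xi)],\zeta)\big]\quad\text{s.t.}\quad \EE\big[g_{1,i}(\EE[g_{2,i}(x,\xi)],\zeta)\big]\le 0,\quad i=1,\dots,m .
\end{equation}
They proved an $\cO(N^{-1/2})$ rate in expectation for convex layers, smooth outer functions and a Slater point. They also observed that their constant is polynomial in $m$.

The dependence on $m$ determines how many limits a data set of a given size can enforce. To \emph{check} $m$ constraints at a fixed point to accuracy $\epsilon$ takes $\cO(\epsilon^{-2}\log m)$ samples, by a union bound. Can a point that \emph{satisfies} them be found with the same number of samples? For single-level constraints that share one norm, mirror descent does this \citep{nemirovski2009}. The argument breaks down for compositional constraints. Each of them brings auxiliary variables, such as an inner mean or a quantile, and the set of all these variables has Euclidean diameter of order $\sqrt m$. One can instead re-estimate every inner quantity at every step, but this spends about $\epsilon^{-2}$ samples on each of $\epsilon^{-2}$ steps.

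We prove that $\cO(\epsilon^{-2}\log m)$ samples suffice. This holds at any depth, without smoothness, and with high probability under finite variance.

\subsection{Motivating Applications}\label{sec:apps}

In each example below, our sample bound is logarithmic in $m$ and free of the dimension.

\medskip\noindent(a) \emph{Conditional value-at-risk for many groups.} By \citet{rockafellar2000}, CVaR limits on $m$ convex losses can be written as
\[
u_i+\alpha_i^{-1}\EE[(\ell_i(x,\xi)-u_i)_+]\le c_i,\qquad i=1,\dots,m.
\]
All constraints share $x$, and each has a private threshold $u_i$.

\medskip\noindent(b) \emph{Mean-semideviation limits.} For $c\in[0,1]$, the risk $\EE\ell_i+c\,\EE(\ell_i-\EE\ell_i)_+$ equals $\EE[y_i+c(\ell_i(x,\xi)-y_i)_+]$ at $y_i=\EE\ell_i(x,\xi)$. The outer map is convex and nondecreasing in $y_i$, but it is not smooth. We treat it without smoothing.

\medskip\noindent(c) \emph{Layered risk aggregation.} The risks of many units may be combined through several rounds of weighted sums, maxima and further noisy convex maps, with limits imposed at every round.

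\medskip\noindent(d) \emph{Stochastic programs on a box.} Let $x\in[-1,1]^d$. Suppose that the sampled partial derivatives of constraint $j$ have root mean squares $C_{j1},\dots,C_{jd}$ with $\sum_kC_{jk}\le1$. Each constraint is then well conditioned in its own weighted norm, although no one norm need suit them all.

\subsection{Related Work}

\paragraph{Stochastic compositional optimization.}
Non-asymptotic rates begin with \citet{wang2017} for two levels and \citet{yang2019} for many. Under layerwise convexity, \citet{zhang2024} attain $\cO(\epsilon^{-2})$ for a nested objective, including nonsmooth outer layers. They lift those layers to auxiliary variables and use Euclidean prox-functions, so their bounds involve the diameter of the whole auxiliary domain. \citet{jia2024} use lifting for one $L_p$ semideviation. Recent multi-level results concern smooth layers \citep{jiang2026}. For some particular compositions, such as CVaR with bounded subgradients, multilevel Monte Carlo gives almost unbiased subgradients without auxiliary variables \citep{levy2020}. This relies on a decay of variance across levels that general nonsmooth layers lack.

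\paragraph{Expected value constrained optimization.}
The $N^{-1/2}$ rate for single-level constraints is attained by \citet{lan2020}, \citet{lin2020} and \citet{boob2023}, and for CVaR constraints by \citet{madavan2021}. These analyses place one norm on all primal variables. The work closest to ours is \citet{yang2022}. We know of no earlier $\cO(\epsilon^{-2})$ bound for general nonsmooth compositional constraints whose constant is subpolynomial in $m$. High-probability bounds under heavy tails are well understood without functional constraints \citep{nazin2019,zhang2026}.

\paragraph{Origins of the technique.}
Exponential weights on constraints are classical \citep{arora2012,sinha2024}. The idea of weighting a primal regularizer by the multipliers is due to \citet{sherman2017}, who used it for deterministic bilinear problems on a box; see also \citet{jambulapati2023}. We weight by the \emph{running maxima} of the multipliers, and we alter the multipliers so that these maxima stay small. The altered multipliers are a discrete form of the martingales of \citet{azema1979}, also used by \citet{dawid2011}. Sums of running maxima of exponential weights were bounded by \citet{zhangmdl2024} in multi-distribution learning, under best-response play. Offsetting one learner's regret by a negative term in another's appears in \citet{agarwal2017}. Our construction of regularizers from martingales follows \citet{pisier1975} and \citet{srebro2011}.

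\subsection{Contributions}
\begin{itemize}
\item We solve systems of $m$ stochastic convex constraints, each with its own norm and regularizer, to accuracy $\cO(\sqrt{\log(m/\delta)/N})$ (Theorem~\ref{thm:core}). Only second moments are assumed, and subgradients are never clipped.
\item We extend this to every geometry (Theorem~\ref{thm:universal}). After a factor $\log(m/\delta)$ in the sample size, each constraint is met at the online learning rate that it would have alone.
\item We obtain the same rate for compositional programs on arbitrary acyclic graphs (Theorem~\ref{thm:graph}). For \eqref{eq:two}, this replaces the polynomial in $m$ by a logarithm and removes the smoothness and Slater assumptions. We do assume known bounded ranges for the intermediate values.
\item We prove a lower bound that matches in the sample size, the confidence level, the number of constraints and the graph constant $\kappa$ (Theorem~\ref{thm:lower}).
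\end{itemize}

\paragraph{Notation.} The norm $\|\cdot\|$ is Euclidean. For a closed convex cone $\cK$ with dual cone $\cK^*$, we write $a\preceq_\cK b$ if $b-a\in\cK$, and we set $\Pi(\cK)=\{\pi\in\cK^*:\|\pi\|\le1\}$. Moreau's decomposition gives
\begin{equation}\label{eq:moreau}
d_\cK(S):=\dist(S,-\cK)=\|\Proj_{\cK^*}S\|=\max_{\pi\in\Pi(\cK)}\ip{\pi}{S},\qquad S-\Proj_{\cK^*}S\in-\cK .
\end{equation}
For $\cK=\RR_+$ this distance is $S_+$. The symbol $\cO$ hides universal constants only.

\section{Single-level Expected-Value Constraints with Individual Geometries}\label{sec:single}

Let $Z\subset\RR^d$ be nonempty, convex and compact. Let $\phi_j:Z\to\RR^{p_j}$, and let $\cK_j\subset\RR^{p_j}$ be closed convex cones. We consider the problem
\begin{equation}\label{eq:system}
\text{find } z\in Z\quad\text{s.t.}\quad \phi_j(z)\in-\cK_j,\quad j=1,\dots,m.
\end{equation}
The cone $\RR_+$ gives a scalar inequality, and the cone $\{0\}$ gives an equation. Write $d_j=d_{\cK_j}$ and $\Pi_j=\Pi(\cK_j)$. One query to the \emph{sampling oracle} specifies $z\in Z$ and $\pi_j\in\Pi_j$ for each $j$. For each $j$ it returns
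\begin{itemize}
\item a sample value $\hat\phi_j\in\RR^{p_j}$;
\item a sample subgradient $\hat g_j\in\RR^d$, for instance a sample Jacobian applied to $\pi_j$.
\end{itemize}
The outputs of one query may depend on each other arbitrarily, so a single data point can generate all of them. All moment conditions are conditional on the past.

\paragraph{Challenges.} A standard primal-dual analysis bounds the primal regret against an arbitrary sequence of multipliers. This cannot give a logarithm. Suppose that constraint $j$ reads coordinate $j$ of $[-1,1]^m$, that the multiplier rests on each constraint for $N/m$ rounds, and that the gradients have random signs. Then every primal learner has regret of order $\sqrt{mN}$. We therefore have to limit how many constraints ever receive a large multiplier, while still enforcing all of them. A union bound for the sample average problem does not help either, because uniform convergence requires a sample size that grows with $d$ \citep{feldman2016}.

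\begin{assumption}\label{as:convex}
For every $j$ and $\pi\in\Pi_j$, the function $\ip{\pi}{\phi_j(\cdot)}$ is convex on $Z$. Moreover, $\EE\hat\phi_j=\phi_j(z)$, and $\EE\hat g_j$ is a subgradient of $\ip{\pi_j}{\phi_j(\cdot)}$ at $z$.
\end{assumption}

The next assumption describes the geometry of one constraint at an accuracy $\gamma>0$. Given a function $\omega_j$ on $Z$, define
\[
\beta_j(z,z')=\omega_j(z)+\omega_j(z')-2\omega_j\Big(\frac{z+z'}2\Big),\qquad
\psi_j(g)=\sup_{z,z'\in Z}\big\{2\gamma\ip{g}{z-z'}-\beta_j(z,z')\big\}.
\]

\begin{assumption}\label{as:geometry}
For every $j$, we are given a lower semicontinuous $\omega_j:Z\to[0,1]$ with $\beta_j\ge0$ such that $\EE\|\hat\phi_j\|^2\le1$ and $\EE\psi_j(\hat g_j)\le4\gamma^2$.
\end{assumption}

The main example is the following. Let $\omega_j$ be $1$-strongly convex with respect to a seminorm $\|\cdot\|_j$, whose dual is $\|\cdot\|_{j,*}$. Then $\beta_j(z,z')\ge\frac14\|z-z'\|_j^2$, and hence
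\begin{equation}\label{eq:standard}
\psi_j(g)\le4\gamma^2\|g\|_{j,*}^2 .
\end{equation}
So the condition on $\psi_j$ holds for every $\gamma$ once $\EE\|\hat g_j\|_{j,*}^2\le1$. In application (d) we take $\omega_j(z)=\frac12\sum_kC_{jk}z_k^2$. Each constraint may be rescaled separately, and no relation between different seminorms is required.

\subsection{A Primal-Dual Algorithm}

Algorithm~\ref{alg:main} keeps a score $A_{tj}$, which is a smoothed cumulative violation of constraint $j$, and its \emph{record} $\bar A_{tj}=\max_{s\le t}A_{sj}$. It differs from exponential weights combined with dual averaging in two ways. Half of the record is subtracted from the exponent of the multiplier. Also, the regularizer $\omega_j$ is weighted by the largest multiplier that constraint $j$ has had so far.

\begin{algorithm}[ht]
\caption{Record-Weighted Primal-Dual Method}\label{alg:main}
\begin{algorithmic}
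\STATE \textbf{Input:} $\gamma$, $N$ and $\omega_1,\dots,\omega_m$. Set $G_1=0$ and $S_{1j}=0$ for all $j$.
\FOR{$t=1,\dots,N$}
\STATE For each $j$, compute
\begin{gather*}
h_{tj}=\sqrt{1+\gamma^2d_j(S_{tj})^2},\qquad \pi_{tj}=\gamma\Proj_{\cK_j^*}(S_{tj})/h_{tj},\qquad A_{tj}=h_{tj}-1-6\gamma^2(t-1),\\
\bar A_{tj}=\max_{s\le t}A_{sj},\qquad w_{tj}=\exp(A_{tj}-\bar A_{tj}/2),\qquad \bar w_{tj}=\exp(\bar A_{tj}/2).
\end{gather*}
\STATE Choose $z_t\in\argmin_{z\in Z}H_t(z)$, where $H_t(z)=2\gamma\ip{G_t}{z}+\sum_j\bar w_{tj}\,\omega_j(z)$.
\STATE Query the oracle at $z_t$ and $(\pi_{tj})_j$. Let $\tilde\phi_{tj}$ be the projection of $\hat\phi_{tj}$ onto the ball of radius $1/\gamma$.
\STATE Set $S_{t+1,j}=S_{tj}+\tilde\phi_{tj}$ and $G_{t+1}=G_t+\sum_jw_{tj}\hat g_{tj}$.
\ENDFOR
\STATE \textbf{Output:} $\bar z=\frac1N\sum_{t=1}^Nz_t$. \emph{Accept} if $\max_jd_j(S_{N+1,j})\le9\gamma N$, and \emph{reject} otherwise.
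\end{algorithmic}
\end{algorithm}

We use the same formulas at $t=N+1$. Note that $w_{tj}\le\bar w_{tj}$, that $\bar w_{tj}$ is nondecreasing in $t$, and that $w_{1j}=\bar w_{1j}=1$.

\subsection{Interpretation of the Records}

Two pathwise inequalities explain the design. The first says that the primal player pays for a constraint only when its record increases.

\begin{lemma}\label{lem:primal}
Fix $z^*\in Z$ and let $\cR_t=H_t(z^*)-\min_ZH_t\ge0$. Under Assumption~\ref{as:geometry},
\[
\cR_{t+1}-\cR_t\le\sum_jw_{tj}\big[2\gamma\ip{\hat g_{tj}}{z^*-z_t}+\psi_j(\hat g_{tj})\big]+\sum_j(\bar w_{t+1,j}-\bar w_{tj}).
\]
\end{lemma}

The second says that the dual update gives up exactly this amount.

\begin{lemma}\label{lem:record}
For all $t$ and $j$,
\[
w_{t+1,j}-w_{tj}\le w_{tj}\big(e^{A_{t+1,j}-A_{tj}}-1\big)-(\bar w_{t+1,j}-\bar w_{tj}).
\]
\end{lemma}
\begin{proof}
Let $a=e^{A_{t+1,j}}$. The claim reads $a/\bar w_{t+1,j}+\bar w_{t+1,j}\le a/\bar w_{tj}+\bar w_{tj}$. It holds because $\bar w_{t+1,j}=\max\{\bar w_{tj},\sqrt a\}$ minimizes $r\mapsto a/r+r$ over $r\ge\bar w_{tj}$.
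\end{proof}

\subsection{Convergence Analysis}

\subsubsection{Boundedness of the records}

Combining the two lemmas cancels the cost of the growing regularizer.

\begin{proposition}\label{prop:super}
Suppose Assumptions~\ref{as:convex} and \ref{as:geometry} hold, $\gamma\le1/12$, and $z^*$ solves \eqref{eq:system}. Then
\[
M_t=\sum_j\Big(w_{tj}+\frac12\bar w_{tj}\Big)+\frac12\cR_t
\]
is a nonnegative supermartingale with $M_1\le2m$. In particular, $\EE\sum_j\bar w_{N+1,j}\le4m$.
\end{proposition}

\subsubsection{Convergence of the feasibility residual}

The records $\bar w_{tj}$ are exponential in the cumulative violations. Markov's inequality therefore gives a logarithmic dependence on both $m$ and $1/\delta$.

\begin{theorem}\label{thm:core}
Suppose Assumptions~\ref{as:convex} and \ref{as:geometry} hold. Let $\gamma\le1/12$, $\delta\in(0,1)$ and $N\ge\gamma^{-2}\log(4m/\delta)$.
\begin{enumerate}
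\item[(a)] If \eqref{eq:system} has a solution, then Algorithm~\ref{alg:main} accepts with probability at least $1-\delta$.
\item[(b)] Whether or not \eqref{eq:system} has a solution, the probability that the algorithm accepts and $\max_jd_j(\phi_j(\bar z))>13\gamma$ is at most $\delta$.
\end{enumerate}
\end{theorem}

\subsubsection{Arbitrary geometries}

Suitable regularizers exist whenever each constraint can be learned online. For a compact convex set $\cG=-\cG\subset\RR^d$, let
\[
\mathrm{Reg}(\cG,n)=\inf_{\text{learners}}\ \sup_{g_1,\dots,g_n\in\cG}\Big\{\sum_{t=1}^n\ip{g_t}{z_t}-\min_{z\in Z}\sum_{t=1}^n\ip{g_t}{z}\Big\},
\]
where a learner chooses $z_t\in Z$ as a function of $g_1,\dots,g_{t-1}$.

\begin{theorem}\label{thm:universal}
Suppose Assumption~\ref{as:convex} holds and \eqref{eq:system} has a solution. Suppose that $\EE\|\hat\phi_j\|^2\le\sigma_j^2$ and that $\hat g_j\in\cG_j$ almost surely, where $\cG_j=-\cG_j$ is compact and convex. Let $n\ge144$, and let $R_j>0$ satisfy $R_j\ge\mathrm{Reg}(\cG_j,n)$. There are scalings and regularizers, determined by $(Z,\cG_j,\sigma_j,R_j,n)$, for which Algorithm~\ref{alg:main} makes $\lceil n\log(4m/\delta)\rceil$ queries and, with probability at least $1-2\delta$,
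\[
d_j(\phi_j(\bar z))\le13\max\Big\{\frac{2R_j}{n},\ \frac{\sigma_j}{\sqrt n}\Big\}\qquad\text{for all } j.
\]
\end{theorem}

The bound for constraint $j$ involves the other constraints only through the factor $\log(4m/\delta)$ in the sample size. The regret need not be of order $\sqrt n$. We do not claim that these regularizers are efficiently computable. Those of the next section are explicit.

\section{Stochastic Compositional Optimization on Graphs}\label{sec:graph}

Let $x=(x_b)_b$ range over a product $X=\prod_bX_b$ of convex compact sets. A \emph{composition graph} is a finite ordered list of nodes. Node $v$ has a closed convex cone $\cK_v\subset\RR^{p_v}$ and a nonempty finite set $J_v$ of \emph{pieces}. A piece $j\in J_v$ is a map $f_j(x,y)\in\RR^{p_v}$ that reads some of the blocks $x_b$ and the outputs $y_u$ of some earlier nodes. The output of node $v$ is
\[
F_v(x)=\max_{j\in J_v}f_j\big(x,F(x)\big),\qquad F(x)=(F_u(x))_u .
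\]
If $J_v$ has one piece, the maximum is just that piece. If it has several, we require $p_v=1$ and $\cK_v=\RR_+$. From now on, $m$ is the total number of pieces.

Given a set $\cI$ of constraint nodes and a scalar objective node $o\notin\cI$ with $\cK_o=\RR_+$, we consider
\begin{equation}\label{eq:graph}
F^*=\min_{x\in X}F_o(x)\quad\text{s.t.}\quad F_i(x)\in-\cK_i,\quad i\in\cI .
\end{equation}
We assume that an optimal solution $x^*$ exists. Write $\preceq_v$ for $\preceq_{\cK_v}$ and $d_v$ for $d_{\cK_v}$.

\begin{assumption}\label{as:structure}
Every piece $j\in J_v$ is defined for all $x\in X$ and all $y$, and the following hold.
\begin{enumerate}
\item[(a)] $\ip{\pi}{f_j}$ is jointly convex in $(x,y)$ for every $\pi\in\cK_v^*$.
\item[(b)] $f_j(x,y)\preceq_vf_j(x,y')$ whenever $y_u\preceq_uy'_u$ for all $u$.
\item[(c)] $\|f_j(x,y)-f_j(x,y')\|\le\sum_uL_{ju}\|y_u-y'_u\|$, where $L_{ju}=0$ for nodes that $j$ does not read.
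\item[(d)] A known convex compact set $Y_v$ contains $f_j(x,F(x))$ for all $x\in X$.
\end{enumerate}
\end{assumption}

Conditions (a) and (b) are the composition rules of disciplined convex programming \citep{grant2006}. With $\cK_u=\RR_+^k\times\{0\}$, they ask for monotonicity in the convex coordinates of an inner map and for nothing in its affine coordinates.

Below, a \emph{block} $b$ is either a decision block or a node output, and $D_b>0$ bounds the diameter of $X_b$ or $Y_b$.

\begin{assumption}\label{as:oracle}
Given $(x,y)\in X\times\prod_vY_v$ and $\pi_j\in\Pi(\cK_v)$ for each $j\in J_v$, the oracle returns for every piece
\begin{enumerate}
\item[(a)] an unbiased estimate $\hat f_j$ of $f_j(x,y)$ with $\EE\|\hat f_j-f_j(x,y)\|^2\le\sigma_j^2$;
\item[(b)] an unbiased subgradient of $\ip{\pi_j}{f_j}$ whose component in block $b$ has second moment at most $C_{jb}^2$. Here $C_{jb}=0$ for blocks that $j$ does not read, and $C_{ju}\ge L_{ju}$ for nodes $u$.
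\end{enumerate}
\end{assumption}

The \emph{size} of a piece $j\in J_v$ is any known number $s_j$ satisfying the first relation below. The second relation defines $\kappa_v$ recursively:
\begin{equation}\label{eq:kappa}
s_j\ge\sigma_j+D_v+\sum_bC_{jb}D_b,\qquad \kappa_v=\max_{j\in J_v}\Big(s_j+\sum_uL_{ju}\kappa_u\Big).
\end{equation}
Thus $\kappa_v$ depends only on the pieces that feed $v$. Noise levels are never multiplied across layers. If the graph has depth $K$, and $s_j\le s$ and $\sum_uL_{ju}\le1$ for all $j$, then $\kappa_v\le Ks$ whatever its width.

\subsection{Algorithm}

We treat every node output as a variable. For $\tau\in Y_o$, let $Z(\tau)$ be the set of $z=(x,y)\in X\times\prod_vY_v$ such that $y_o\le\tau$ and $y_i\in-\cK_i$ for $i\in\cI$. It is a product $\prod_bZ_b$ of nonempty convex compact sets. Fix a point $z^0\in Z(\tau)$. For $j\in J_v$, set $C_{jv}=1$, use the cone $\cK_v$, and define
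\begin{equation}\label{eq:lift}
\phi_j(z)=\frac{f_j(x,y)-y_v}{s_j},\qquad c_{jb}=\frac{C_{jb}}{s_jD_b},\qquad \omega_j(z)=\frac12\sum_bc_{jb}\|z_b-z^0_b\|^2 .
\end{equation}
The primal step of Algorithm~\ref{alg:main} then separates over blocks:
\[
z_{tb}=\Proj_{Z_b}\Big(z_b^0-\frac{2\gamma\,G_{tb}}{\sum_j\bar w_{tj}c_{jb}}\Big).
\]
Blocks that no piece reads or writes are ignored. Apart from the projections onto the blocks and cones, an iteration takes time linear in the size of the sampled data.

Let $\mathrm{Test}(\tau,\theta,\delta')$ denote Algorithm~\ref{alg:main} applied to \eqref{eq:lift} on $Z(\tau)$, with $\gamma=\theta/13$ and $N=\lceil\gamma^{-2}\log(4m/\delta')\rceil$. To minimize the objective we search over $\tau$, as in level-set methods \citep{lin2020}. The search can use a known $\Lambda\in[0,\infty]$ such that
\begin{equation}\label{eq:Lambda}
F_o(x)\ge F^*-\Lambda\kappa_o\max_{i\in\cI}\frac{d_i(F_i(x))}{\kappa_i}\qquad\text{for all }x\in X .
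\end{equation}
Without constraints, $\Lambda=0$. If $\lambda^*$ is a Lagrange multiplier, any $\Lambda\ge\sum_i\|\lambda_i^*\|\kappa_i/\kappa_o$ works. The choice $\Lambda=\infty$ is always allowed and means that no constraint qualification is assumed. Set
\[
T=1+\big\lceil\log_2\min\{1/\epsilon,\ 4(1+\Lambda)\}\big\rceil .
\]

\begin{algorithm}[ht]
\caption{Level Search}\label{alg:level}
\begin{algorithmic}
\STATE \textbf{Input:} $\epsilon,\delta\in(0,1)$ and $\Lambda$. Set $[l,r]=Y_o$.
\WHILE{$\theta:=(r-l)/(4(1+\Lambda)\kappa_o)>\epsilon$}
\STATE Run $\mathrm{Test}\big(\frac{l+r}2,\theta,\frac{\delta\epsilon}{16\theta}\big)$. If it accepts, remove the top quarter of $[l,r]$. Otherwise remove the bottom quarter.
\ENDWHILE
\STATE Run $\mathrm{Test}(r,\epsilon,\frac{\delta}{4T})$ and let $\hat x$ be the $x$-part of its output.
\FOR{$k=1,\dots,T-1$}
\STATE Let $\tau=\frac{l+r}2$ and run $\mathrm{Test}(\tau,\epsilon,\frac\delta{4T})$. If it accepts, set $r=\tau$ and replace $\hat x$ by the $x$-part of its output. Otherwise set $l=\tau$.
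\ENDFOR
\STATE \textbf{Output:} $\hat x$.
\end{algorithmic}
\end{algorithm}

\subsection{Convergence Analysis}

\begin{lemma}\label{lem:lift}
Suppose Assumptions~\ref{as:structure} and \ref{as:oracle} hold.
\begin{enumerate}
\item[(a)] The system \eqref{eq:lift} satisfies Assumptions~\ref{as:convex} and \ref{as:geometry} for every $\gamma>0$. It has a solution in $Z(\tau)$ if $\tau\ge F^*$.
\item[(b)] If $z=(x,y)\in Z(\tau)$ and $d_j(\phi_j(z))\le\theta$ for all $j$, then $F_o(x)\le\tau+\theta\kappa_o$ and $d_i(F_i(x))\le\theta\kappa_i$ for all $i\in\cI$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:graph}
Suppose Assumptions~\ref{as:structure} and \ref{as:oracle} hold.
\begin{enumerate}
\item[(a)] Let $N\ge144\log(4m/\delta)$. Run Algorithm~\ref{alg:main} on \eqref{eq:lift} with $\gamma=\sqrt{\log(4m/\delta)/N}$ and any $\tau\in Y_o$ with $\tau\ge F^*$, for instance $\tau=\max Y_o$. With probability at least $1-2\delta$, its output satisfies
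\[
d_i(F_i(\bar x))\le13\,\kappa_i\sqrt{\frac{\log(4m/\delta)}{N}}\qquad\text{for all }i\in\cI,
\]
and $F_o(\bar x)-\tau$ satisfies the same bound with $\kappa_o$ in place of $\kappa_i$.
\item[(b)] Algorithm~\ref{alg:level} makes $\cO\big(T\epsilon^{-2}\log(mT/\delta)\big)$ queries. With probability at least $1-\delta$,
\[
F_o(\hat x)\le F^*+2\epsilon\kappa_o\qquad\text{and}\qquad d_i(F_i(\hat x))\le\epsilon\kappa_i\quad\text{for all }i\in\cI .
\]
\item[(c)] Suppose the oracle is generated by i.i.d.\ data points that can be stored and evaluated again. Then the conclusion of (b) can be reached from $\cO\big(\epsilon^{-2}\log(m/(\epsilon\delta))\big)$ data points, with no constraint qualification.
\end{enumerate}
\end{theorem}

Consider problem \eqref{eq:two}, where $X$ has diameter $D$. Let $\sigma_1,C_1$ and $\sigma_2,C_2$ bound the value noise and the root mean square Jacobian norm of the outer and inner map of one constraint. If the known ranges have diameters $\cO(C_1C_2D)$ and $\cO(C_2D)$, then
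\[
\kappa_i=\cO(\sigma_1+C_1\sigma_2+C_1C_2D).
\]
This constant belongs to a single constraint. The constants of \citet{yang2022} belong to the stacked vector of all constraints, whose violation they measure in the Euclidean norm. That measure is also covered, by treating the stack as one node with cone $\RR^m_+$.

\section{Lower Bound}\label{sec:lower}

We now show that no factor in Theorem~\ref{thm:graph}(a) can be improved. A \emph{template} is any composition graph structure with scalar nodes, together with numbers $s_j>0$ and $L_{ju}\ge0$. Let $\kappa$ be the value that \eqref{eq:kappa} assigns to its last node, and let $\chi=\max_v\max_{j\in J_v}\kappa_v/s_j$.

\begin{theorem}\label{thm:lower}
Fix a template, an integer $M\ge1$, $\delta\le1/25$ and $N\ge\chi^2\log(2M/\delta)$. For every randomized algorithm that makes $N$ queries, there is a feasible instance with the following properties. It has $X=[-1,1]$ and $2M$ constraints, each computed by a copy of the template in which every piece may also read $x$. It satisfies Assumptions~\ref{as:structure} and \ref{as:oracle} with the prescribed $s_j$ and $L_{ju}$. With probability greater than $\delta$, the output $\hat x$ satisfies
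\[
\max_{i\in\cI}F_i(\hat x)\ge\frac{\kappa}{24}\sqrt{\frac{\log(2M/\delta)}{N}} .
\]
\end{theorem}

The two bounds agree up to a constant whenever the number of pieces in the template is at most a fixed power of $M/\delta$. In particular, for nonexpansive graphs of depth $K$ with pieces of size $s$, the minimax violation has order $Ks\sqrt{\log(m/\delta)/N}$. The proof is a standard multiple testing argument. A similar one is used for single-level constraints by \citet{abronin2026}.

\section{Conclusion}

Satisfying many convex compositional constraints takes the same order of samples as checking them. The reason is general. Once the multipliers are charged for their records, every constraint can keep its own geometry, at a total cost of $\log(m/\delta)$.

We have assumed layerwise convexity and known bounds on ranges and moments. We do not know whether the factor $T$ in Theorem~\ref{thm:graph}(b) is necessary when data cannot be stored. A piece whose sampled gradient falls on a random one of many inputs has a large size $s_j$, and it is open when such pieces admit logarithmic bounds.

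\begin{thebibliography}{99}\small
\bibitem[Abronin et~al.(2026)]{abronin2026} V.~Abronin, A.~Gasnikov, and D.~Dvinskikh. Gradient-free methods for stochastic convex optimization with stochastic functional constraints. arXiv:2609.35946, 2026.
\bibitem[Agarwal et~al.(2017)]{agarwal2017} A.~Agarwal, H.~Luo, B.~Neyshabur, and R.~Schapire. Corralling a band of bandit algorithms. In \emph{COLT}, 2017.
\bibitem[Arora et~al.(2012)]{arora2012} S.~Arora, E.~Hazan, and S.~Kale. The multiplicative weights update method: a meta-algorithm and applications. \emph{Theory of Computing}, 8, 2012.
\bibitem[Az\'ema and Yor(1979)]{azema1979} J.~Az\'ema and M.~Yor. Une solution simple au probl\`eme de Skorokhod. In \emph{S\'eminaire de Probabilit\'es XIII}, 1979.
\bibitem[Boob et~al.(2023)]{boob2023} D.~Boob, Q.~Deng, and G.~Lan. Stochastic first-order methods for convex and nonconvex functional constrained optimization. \emph{Mathematical Programming}, 197, 2023.
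\bibitem[Dawid et~al.(2011)]{dawid2011} A.~P. Dawid, S.~de~Rooij, G.~Shafer, A.~Shen, N.~Vereshchagin, and V.~Vovk. Insuring against loss of evidence in game-theoretic probability. \emph{Statistics \& Probability Letters}, 81, 2011.
\bibitem[Feldman(2016)]{feldman2016} V.~Feldman. Generalization of ERM in stochastic convex optimization: the dimension strikes back. In \emph{NeurIPS}, 2016.
\bibitem[Grant et~al.(2006)]{grant2006} M.~Grant, S.~Boyd, and Y.~Ye. Disciplined convex programming. In \emph{Global Optimization: From Theory to Implementation}. Springer, 2006.
\bibitem[Jambulapati and Tian(2023)]{jambulapati2023} A.~Jambulapati and K.~Tian. Revisiting area convexity: faster box-simplex games and spectrahedral generalizations. In \emph{NeurIPS}, 2023.
\bibitem[Jia et~al.(2024)]{jia2024} Z.~Jia, G.~Lan, and Z.~Zhang. Nearly optimal $L_p$ risk minimization. arXiv:2407.15368, 2024.
\bibitem[Jiang et~al.(2026)]{jiang2026} W.~Jiang, R.~Yan, S.~Yang, Y.~Wan, L.~Zhang, and Z.~Li. Optimal momentum methods for stochastic multilevel compositional optimization. arXiv:2610.01572, 2026.
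\bibitem[Lan and Zhou(2020)]{lan2020} G.~Lan and Z.~Zhou. Algorithms for stochastic optimization with function or expectation constraints. \emph{Computational Optimization and Applications}, 76, 2020.
\bibitem[Levy et~al.(2020)]{levy2020} D.~Levy, Y.~Carmon, J.~Duchi, and A.~Sidford. Large-scale methods for distributionally robust optimization. In \emph{NeurIPS}, 2020.
\bibitem[Lin et~al.(2020)]{lin2020} Q.~Lin, S.~Nadarajah, N.~Soheili, and T.~Yang. A data efficient and feasible level set method for stochastic convex optimization with expectation constraints. \emph{Journal of Machine Learning Research}, 21, 2020.
\bibitem[Madavan and Bose(2021)]{madavan2021} A.~Madavan and S.~Bose. A stochastic primal-dual method for optimization with conditional value at risk constraints. \emph{Journal of Optimization Theory and Applications}, 190, 2021.
\bibitem[Nazin et~al.(2019)]{nazin2019} A.~Nazin, A.~Nemirovsky, A.~Tsybakov, and A.~Juditsky. Algorithms of robust stochastic optimization based on mirror descent method. \emph{Automation and Remote Control}, 80, 2019.
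\bibitem[Nemirovski et~al.(2009)]{nemirovski2009} A.~Nemirovski, A.~Juditsky, G.~Lan, and A.~Shapiro. Robust stochastic approximation approach to stochastic programming. \emph{SIAM Journal on Optimization}, 19, 2009.
\bibitem[Pinelis(1994)]{pinelis1994} I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Annals of Probability}, 22, 1994.
\bibitem[Pisier(1975)]{pisier1975} G.~Pisier. Martingales with values in uniformly convex spaces. \emph{Israel Journal of Mathematics}, 20, 1975.
\bibitem[Rockafellar and Uryasev(2000)]{rockafellar2000} R.~T. Rockafellar and S.~Uryasev. Optimization of conditional value-at-risk. \emph{Journal of Risk}, 2, 2000.
\bibitem[Sherman(2017)]{sherman2017} J.~Sherman. Area-convexity, $\ell_\infty$ regularization, and undirected multicommodity flow. In \emph{STOC}, 2017.
\bibitem[Sinha and Vaze(2024)]{sinha2024} A.~Sinha and R.~Vaze. Optimal algorithms for online convex optimization with adversarial constraints. In \emph{NeurIPS}, 2024.
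\bibitem[Srebro et~al.(2011)]{srebro2011} N.~Srebro, K.~Sridharan, and A.~Tewari. On the universality of online mirror descent. In \emph{NeurIPS}, 2011.
\bibitem[Wang et~al.(2017)]{wang2017} M.~Wang, E.~X. Fang, and H.~Liu. Stochastic compositional gradient descent: algorithms for minimizing compositions of expected-value functions. \emph{Mathematical Programming}, 161, 2017.
\bibitem[Yang et~al.(2019)]{yang2019} S.~Yang, M.~Wang, and E.~X. Fang. Multilevel stochastic gradient methods for nested composition optimization. \emph{SIAM Journal on Optimization}, 29, 2019.
\bibitem[Yang et~al.(2022)]{yang2022} S.~Yang, W.~You, Z.~Zhang, and E.~X. Fang. Stochastic compositional optimization with compositional constraints. arXiv:2209.04086, 2022.
\bibitem[Zhang and Lan(2024)]{zhang2024} Z.~Zhang and G.~Lan. Optimal methods for convex nested stochastic composite optimization. \emph{Mathematical Programming}, 2024.
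\bibitem[Zhang et~al.(2024)]{zhangmdl2024} Z.~Zhang, W.~Zhan, Y.~Chen, S.~S. Du, and J.~D. Lee. Optimal multi-distribution learning. In \emph{COLT}, 2024.
\bibitem[Zhang et~al.(2026)]{zhang2026} H.~Zhang, W.~Wu, C.~Zhang, Y.~Li, C.~Zheng, C.~Fang, H.~Li, and Z.~Lin. Sharp high-probability statistical rates for heavy-tailed nonsmooth convex optimization. arXiv:2610.00260, 2026.
\end{thebibliography}

\appendix
\part*{Appendix}

\section{Proof of Results in Section~\ref{sec:single}}

We write $\EE_t$ for expectation given the history before query $t$. We use the inequality $e^a\le1+a+a^2$ for $a\le1$, and the following lemma.

\begin{lemma}\label{lem:smooth}
Let $\cK$ be a closed convex cone and let $\eta>0$. Define $h(S)=\sqrt{1+\eta^2d_\cK(S)^2}$ and $\pi(S)=\eta\Proj_{\cK^*}(S)/h(S)$. Then $\pi(S)\in\Pi(\cK)$, and for every $u$,
\[
|h(S+u)-h(S)|\le\eta\|u\|,\qquad h(S+u)-h(S)\le\eta\ip{\pi(S)}{u}+\frac{\eta^2}2\|u\|^2 .
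\]
\end{lemma}
\begin{proof}
The inclusion follows from \eqref{eq:moreau}. The first bound holds because $d_\cK$ and $a\mapsto\sqrt{1+a^2}$ are $1$-Lipschitz. For the second, let $P=\Proj_{\cK^*}S$. Since $S-P\in-\cK$, we have $d_\cK(S+u)\le\|P+u\|$. Hence
\[
h(S+u)^2\le h(S)^2+2\eta^2\ip Pu+\eta^2\|u\|^2 .
\]
Now use $\sqrt{h^2+a}\le h+a/(2h)$ and $h\ge1$.
\end{proof}

Clipping moves $\hat\phi_{tj}$ by $(\|\hat\phi_{tj}\|-1/\gamma)_+\le\gamma\|\hat\phi_{tj}\|^2$. Therefore
\begin{equation}\label{eq:clip}
\|\tilde\phi_{tj}\|\le1/\gamma,\qquad \EE_t\|\tilde\phi_{tj}\|^2\le1,\qquad \|\EE_t\tilde\phi_{tj}-\phi_j(z_t)\|\le\gamma .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:primal}}

Let $z\in Z$. Since $z_t$ minimizes $H_t$,
\[
H_t(z)-H_t(z_t)\ge H_t(z)+H_t(z_t)-2H_t\Big(\frac{z+z_t}2\Big)=\sum_j\bar w_{tj}\beta_j(z_t,z)\ge\sum_jw_{tj}\beta_j(z_t,z).
\]
By definition,
\begin{equation}\label{eq:Hstep}
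H_{t+1}(z)=H_t(z)+2\gamma\sum_jw_{tj}\ip{\hat g_{tj}}{z}+\sum_j(\bar w_{t+1,j}-\bar w_{tj})\omega_j(z).
\end{equation}
The last sum is nonnegative. Using the first display and the definition of $\psi_j$, we obtain
\[
\min_ZH_{t+1}\ge\min_ZH_t+\sum_jw_{tj}\big[2\gamma\ip{\hat g_{tj}}{z_t}-\psi_j(\hat g_{tj})\big].
\]
Subtract this from \eqref{eq:Hstep} at $z=z^*$ and use $\omega_j(z^*)\le1$. \qed

\subsection{Proof of Proposition~\ref{prop:super}}

Nonnegativity is clear. Since $\cR_1\le m$, we have $M_1\le2m$. Let $\Delta_j=A_{t+1,j}-A_{tj}$. Add Lemma~\ref{lem:record}, summed over $j$, to one half of Lemma~\ref{lem:primal}. The increments of the records in $M_{t+1}-M_t$ then have total coefficient $-1+\frac12+\frac12=0$. Thus
\begin{equation}\label{eq:drift}
M_{t+1}-M_t\le\sum_jw_{tj}\Big[e^{\Delta_j}-1+\gamma\ip{\hat g_{tj}}{z^*-z_t}+\frac12\psi_j(\hat g_{tj})\Big].
\end{equation}
Fix $j$ and put $a=\ip{\pi_{tj}}{\phi_j(z_t)}$. Lemma~\ref{lem:smooth} with $\eta=\gamma$, together with \eqref{eq:clip}, gives $\Delta_j\le1$ and
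\[
\EE_t\Delta_j\le\gamma a+\gamma^2+\frac{\gamma^2}2-6\gamma^2,\qquad \EE_t\Delta_j^2\le2\gamma^2+72\gamma^4\le\frac52\gamma^2 .
\]
The last step uses $\gamma\le1/12$. Hence $\EE_t[e^{\Delta_j}-1]\le\gamma a-2\gamma^2$.

By Assumption~\ref{as:convex} and the feasibility of $z^*$,
\[
\EE_t\ip{\hat g_{tj}}{z^*-z_t}\le\ip{\pi_{tj}}{\phi_j(z^*)}-a\le-a .
\]
By Assumption~\ref{as:geometry}, $\frac12\EE_t\psi_j(\hat g_{tj})\le2\gamma^2$. So every bracket in \eqref{eq:drift} has nonpositive conditional mean. The weights $w_{tj}$ are known before query $t$ and are at most $e^t$. Therefore $M_t$ is a supermartingale. The last claim follows from $\sum_j\bar w_{tj}\le2M_t$. \qed

\subsection{Proof of Theorem~\ref{thm:core}}

Note that $1\le\log(4m/\delta)\le\gamma^2N$.

(a) By Proposition~\ref{prop:super} and Markov's inequality, with probability at least $1-\delta$ we have $\bar w_{N+1,j}\le4m/\delta$ for all $j$. On this event $A_{N+1,j}\le\bar A_{N+1,j}\le2\log(4m/\delta)$, and so
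\[
\gamma\,d_j(S_{N+1,j})\le h_{N+1,j}\le1+2\log(4m/\delta)+6\gamma^2N\le9\gamma^2N .
\]

(b) We need a vector martingale bound of the type of \citet{pinelis1994}, which we derive from Lemma~\ref{lem:smooth}. Fix $j$. Let $u_t=\tilde\phi_{tj}-\EE_t\tilde\phi_{tj}$ and $V_t=\sum_{s\le t}u_s$. Then $\|u_t\|\le2/\gamma$ and $\EE_t\|u_t\|^2\le1$. Apply Lemma~\ref{lem:smooth} with $\cK=\{0\}$ and $\eta=\gamma/2$. The increment $h(V_t)-h(V_{t-1})$ is at most $1$. Its conditional mean is at most $\gamma^2/8$, and its conditional second moment is at most $\gamma^2/4$. Hence
\[
\EE e^{h(V_N)}\le\exp(1+3\gamma^2N/8).
\]
With probability at least $1-\delta/m$, it follows that
\[
\frac\gamma2\|V_N\|\le h(V_N)\le1+\log\frac m\delta+\frac38\gamma^2N\le\frac{11}8\gamma^2N .
\]
So, with probability at least $1-\delta$, we have $\|V_N\|\le3\gamma N$ for every $j$. Suppose that this event occurs and that the algorithm accepts. For every $j$ and $\pi\in\Pi_j$, convexity and \eqref{eq:clip} give
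\[
\ip{\pi}{\phi_j(\bar z)}\le\frac1N\sum_{t=1}^N\ip{\pi}{\phi_j(z_t)}\le\frac{\ip{\pi}{S_{N+1,j}}}N+3\gamma+\gamma\le13\gamma .
\]
Maximize over $\pi$ and use \eqref{eq:moreau}. \qed

\subsection{Proof of Theorem~\ref{thm:universal}}

Fix $j$ and drop the index. Let $|u|=\max_{g\in\cG}\ip gu$, which is a seminorm, and let $\varepsilon=R/n$. A \emph{dyadic martingale from $z$} is a finite sequence $z_0=z,z_1,\dots,z_k$ in $Z$ with $z_t=z_{t-1}+\xi_tu_t$. Here the $\xi_t$ are independent uniform signs, and $u_t$ is a function of $\xi_1,\dots,\xi_{t-1}$. Define
\[
U(z)=\sup\ \EE\sum_t(|u_t|-\varepsilon)_+ ,
\]
where the supremum is over all dyadic martingales from $z$.

\emph{Step 1: $0\le U\le R$.} Call step $t$ \emph{long} if $|u_t|>\varepsilon$. This is known before $\xi_t$ is drawn. Choose $g_t\in\cG$ with $\ip{g_t}{u_t}=|u_t|$. Present an online learner with the vectors $-\xi_tg_t$ from the first $n$ long steps, padded with zeros if there are fewer. Each sign is independent of the decision that the learner has just made, so its expected loss is zero. The comparator $z_k\in Z$ satisfies
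\[
\EE\big[\ip{-\xi_tg_t}{z_k}\mid\xi_1,\dots,\xi_{t-1}\big]=-|u_t|.
\]
Hence the expected sum of $|u_t|$ over the first $n$ long steps is at most $R$.

Let $B$ be the number of long steps. For $q=0,1,\dots$, apply this bound conditionally to the part of the martingale that follows its $(qn)$-th long step. Summing over $q$ gives
\[
\EE\sum_{t\text{ long}}|u_t|\le R\sum_{q\ge0}\PP(B\ge qn)\le R+\varepsilon\,\EE B .
\]
Subtracting $\varepsilon\,\EE B$ proves $U\le R$.

\emph{Step 2: the regularizer.} From the midpoint of $z$ and $z'$, take one step to $z$ or $z'$, and continue with nearly optimal martingales. This shows that
\[
U\Big(\frac{z+z'}2\Big)\ge\frac{U(z)+U(z')}2+\Big(\frac{|z-z'|}2-\varepsilon\Big)_+ .
\]
So $\omega=1-U/R$ takes values in $[0,1]$ and satisfies
\begin{equation}\label{eq:approx}
\beta(z,z')\ge\Big(\frac{|z-z'|}R-\frac2n\Big)_+ .
\end{equation}
Replace $\omega$ by its lower semicontinuous envelope on $Z$. Inequality \eqref{eq:approx} is preserved. To see this, pass to the limit along sequences that realize the envelope at $z$ and at $z'$, and use the continuity of the right-hand side.

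\emph{Step 3: scaling.} Let $\gamma=n^{-1/2}\le1/12$, and divide the constraint by $s=\max\{2R/\sqrt n,\sigma\}$. Then $\EE\|\hat\phi/s\|^2\le1$ and $2\gamma/s\le1/R$. For $g\in\cG$, inequality \eqref{eq:approx} gives $\psi(g/s)\le2/n\le4\gamma^2$. Thus Assumption~\ref{as:geometry} holds. Theorem~\ref{thm:core} bounds the violation of the original constraint by $13\gamma s$, as claimed. \qed

\section{Proof of Results in Section~\ref{sec:graph}}

\subsection{Proof of Lemma~\ref{lem:lift}}

(a) Let $j\in J_v$. The sample value is $(\hat f_j-y_v)/s_j$. The sample subgradient is that of $\ip{\pi_j}{f_j}$, with $-\pi_j$ placed in block $v$, divided by $s_j$. Assumption~\ref{as:convex} follows at once. With the convention $C_{jv}=1$, the definition \eqref{eq:kappa} reads $\sigma_j+\sum_bC_{jb}D_b\le s_j$.

Both $F_u(x)$ and $y_u$ lie in $Y_u$. Both $f_j(x,F(x))$ and $y_v$ lie in $Y_v$. Therefore
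\[
\|f_j(x,y)-y_v\|\le\sum_uL_{ju}D_u+D_v\le s_j-\sigma_j,
\]
which gives $\EE\|\hat\phi_j\|^2\le1$.

The function $\omega_j$ is $1$-strongly convex for the seminorm $\|z\|_j^2=\sum_bc_{jb}\|z_b\|^2$. It satisfies $0\le\omega_j\le\frac12\sum_bC_{jb}D_b/s_j\le1$. The sample subgradient vanishes on the blocks with $c_{jb}=0$, and
\[
\EE\|\hat g_j\|_{j,*}^2\le\sum_{b:\,c_{jb}>0}\frac{C_{jb}^2}{s_j^2c_{jb}}=\sum_b\frac{C_{jb}D_b}{s_j}\le1 .
\]
Assumption~\ref{as:geometry} now follows from \eqref{eq:standard}. If $\tau\ge F^*$, the point $(x^*,F(x^*))$ lies in $Z(\tau)$ and solves the system.

(b) We show by induction over the nodes that
\begin{equation}\label{eq:induct}
F_v(x)\preceq_vy_v+e_v\quad\text{for some }e_v\text{ with }\|e_v\|\le\theta\kappa_v .
\end{equation}
Suppose this holds for all nodes before $v$, and let $j\in J_v$. By Assumption~\ref{as:structure}(b) and (c),
\[
f_j(x,F(x))\preceq_vf_j(x,y+e)=f_j(x,y)+e',\qquad\|e'\|\le\theta\sum_uL_{ju}\kappa_u .
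\]
By hypothesis, $f_j(x,y)\preceq_vy_v+e''$ for some $e''$ with $\|e''\|\le\theta s_j$. Hence $f_j(x,F(x))\preceq_vy_v+e'+e''$, and $\|e'+e''\|\le\theta\kappa_v$. If $v$ has one piece, take $e_v=e'+e''$. Otherwise $v$ is scalar, and we take $e_v=\theta\kappa_v$. This proves \eqref{eq:induct}. The lemma follows because $y_o\le\tau$ and $y_i\preceq_i0$ for $i\in\cI$. \qed

\subsection{Proof of Theorem~\ref{thm:graph}}

Part (a) follows from Theorem~\ref{thm:core} and Lemma~\ref{lem:lift} with $\theta=13\gamma$.

(b) Call a run of $\mathrm{Test}(\tau,\theta,\delta')$ \emph{correct} if both of the following hold.
\begin{itemize}
\item If it rejects, then $\tau<F^*$.
\item If it accepts, then its output satisfies $F_o(\bar x)\le\tau+\theta\kappa_o$ and $d_i(F_i(\bar x))\le\theta\kappa_i$ for all $i\in\cI$.
\end{itemize}
Since $r-l\le D_o\le\kappa_o$, every test has $\theta\le1$ and hence $\gamma\le1/13$. By Theorem~\ref{thm:core} and Lemma~\ref{lem:lift}, each test is correct with conditional probability at least $1-2\delta'$.

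In the first loop, the values of $\theta$ are deterministic, exceed $\epsilon$, and decrease by the factor $3/4$. Thus $\sum\epsilon/\theta\le4$, and some test in this loop is incorrect with probability at most $\delta/2$. The same bound holds for the remaining $T$ tests. Suppose from now on that all tests are correct.

The first loop keeps $F^*$ in $[l,r]$. Indeed, a rejection gives $F^*>(l+r)/2$. An acceptance gives, by \eqref{eq:Lambda},
\[
F^*\le\frac{l+r}2+(1+\Lambda)\kappa_o\theta=r-\frac{r-l}4 .
\]
If $\Lambda=\infty$, the loop is skipped. In either case it ends with $r-l\le\kappa_o\min\{1,4(1+\Lambda)\epsilon\}$, and the next test accepts because $r\ge F^*$.

The second loop maintains two facts: $l\le F^*$, and $\hat x$ comes from an accepting test at level $r$ with accuracy $\epsilon$. After $T-1$ halvings we have $r\le l+\epsilon\kappa_o\le F^*+\epsilon\kappa_o$. This gives the error bounds.

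It remains to count queries. The $k$-th test from the end of the first loop has $\theta/\epsilon\in((4/3)^{k-1},(4/3)^k]$. The first loop therefore costs
\[
\cO\Big(\epsilon^{-2}\sum_{k\ge1}(9/16)^k\big(k+\log(4m/\delta)\big)\Big)=\cO\big(\epsilon^{-2}\log(4m/\delta)\big).
\]
Each of the other $T$ tests costs $\cO(\epsilon^{-2}\log(mT/\delta))$, where $T\ge2$.

(c) Take $\Lambda=\infty$. Every level that the search can visit lies on a fixed grid of $2^{T-1}+1\le3/\epsilon$ points. Fix the point $z^0$ for each level in advance. Run all tests on the same data sequence, with $\delta'=\epsilon\delta/6$. By a union bound, the tests at all grid levels are correct with probability at least $1-\delta$. On this event the argument of (b) applies. \qed

\section{Proof of Theorem~\ref{thm:lower}}

Set $\theta^2=\log(2M/\delta)/(9N)$. Then $\theta\le1/(3\chi)\le1/3$.

\emph{The instances.} Index the copies of the template by $(i,\varsigma)\in\{1,\dots,M\}\times\{-1,1\}$, and give every node the cone $\RR_+$. Each query draws one independent sign $\xi_{i\varsigma}$ per copy, with mean $\mu_{i\varsigma}\in\{0,\theta\}$. Piece $j$ of copy $(i,\varsigma)$ returns the value and gradient of
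\[
\frac{s_j}8\,\xi_{i\varsigma}(1+\varsigma x)+\sum_uL_{ju}y_u .
\]
By induction, node $v$ of this copy has output $\kappa_v\mu_{i\varsigma}(1+\varsigma x)/8$. Thus Assumption~\ref{as:structure} holds with $Y_v=[0,\theta\kappa_v/4]$. Assumption~\ref{as:oracle} holds with $\sigma_j=s_j/4$ and $C_{ju}=L_{ju}$. The decision block has diameter $2$ and gradient bound $s_j/8$. So $s_j$ is a valid size, because
\[
\sigma_j+D_v+\sum_bC_{jb}D_b\le\frac{s_j}4+\frac{\theta\kappa_v}4+\frac{s_j}4+\frac{\theta\kappa_v}4\le s_j .
\]
Let $\PP_0$ be the law under which all means are zero. Let $\PP_{i\varsigma}$ be the law under which $\mu_{i\varsigma}=\theta$ and all other means are zero. Under $\PP_{i\varsigma}$, the point $x=-\varsigma$ is feasible, while any $x$ with $\varsigma x\ge0$ violates a constraint by at least $\kappa\theta/8$. This is the quantity in the theorem.

\emph{The testing bound.} The output $\hat x$ is a function of the signs and of the internal randomness of the algorithm. Choose $\varsigma$ such that the event $E=\{\varsigma\hat x\ge0\}$ has $\PP_0(E)\ge1/2$. It suffices to find $i$ with $\PP_{i\varsigma}(E)>\delta$. The likelihood ratios
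\[
W_i=\frac{d\PP_{i\varsigma}}{d\PP_0}=\prod_{t=1}^N\big(1+\theta\xi^{(t)}_{i\varsigma}\big)
\]
are independent under $\PP_0$ and have mean one. Since $(1+M/4)^5\ge2M$ and $\delta\le1/25$,
\[
N\theta^2\le\max\Big\{\frac15\log(2M),\ \frac14\log\frac1\delta\Big\}\le\max\Big\{\log\Big(1+\frac M4\Big),\ \frac12\log\frac1{5\delta}\Big\}.
\]

Suppose first that $N\theta^2\le\log(1+M/4)$. Then $\bar W=\frac1M\sum_iW_i$ has variance $((1+\theta^2)^N-1)/M\le1/4$ under $\PP_0$. Hence
\[
\frac1M\sum_i\PP_{i\varsigma}(E)=\PP_0(E)+\mathrm{Cov}_0(\bar W,\mathbf 1_E)\ge\frac12-\frac14>\delta .
\]

Otherwise $e^{-2N\theta^2}\ge5\delta$. The Cauchy--Schwarz inequality gives
\[
\frac14\le\PP_0(E)^2\le\EE_0[W_1\mathbf 1_E]\,\EE_0[1/W_1]=\PP_{1\varsigma}(E)\,(1-\theta^2)^{-N}\le\PP_{1\varsigma}(E)\,e^{2N\theta^2}.
\]
Therefore $\PP_{1\varsigma}(E)\ge5\delta/4>\delta$. \qed

\end{document}
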